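\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}

\title{Gaussian Subspace Clustering:\\ An Exponential Statistical Query Lower Bound with Balanced Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Gaussian subspace clustering, the data come from a mixture of $k$ zero-mean Gaussians supported on distinct subspaces of $\R^n$, and the task is to tell which component generated a point. The classical hard Gaussian mixtures have non-zero means and exponentially small weights. Anderson, Bafna, Buhai, Kothari and Steurer~\cite{ABBKS} showed that separated \emph{zero-mean} mixtures avoid these examples and can be clustered in time $\poly(n)f(1/w_{\min})$, where $w_{\min}$ is the smallest weight. Their $f$ is an iterated exponential, which leaves open whether a fully polynomial algorithm exists.

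We show that in the statistical query model it does not. We construct mixtures of $k$ zero-mean Gaussians on $k$ distinct hyperplanes, with all weights $(1\pm o(1))/k$, for which classifying more than a $k^{-0.99}$ fraction of the points takes $2^{k^{\Omega(1)}}$ queries or tolerance $2^{-k^{\Omega(1)}}$. The bound extends to non-degenerate covariances at arbitrarily large separation, and to noiseless mixtures of linear regressions with component-dependent covariates. The proof has two main ingredients: an identity that hides a direction in a zero-mean mixture, and a cyclic arrangement of scales that allows the weights to be balanced.
\end{abstract}

\section{Introduction}
A data set in $\R^n$ is split evenly among $k$ unknown hyperplanes through the origin. Inside each hyperplane the points are Gaussian, with mean zero and an unknown covariance. There is no noise and there are no outliers. How hard is it to sort the points by hyperplane?

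Few samples are needed. Almost surely, $n$ sample points are linearly dependent only if they come from one component, so exhaustive search succeeds with $\poly(n,k)$ samples. The question is whether it can be done quickly.

For general Gaussian mixtures, the ``parallel pancakes'' of Diakonikolas, Kane and Stewart~\cite{DKS} require $n^{\Omega(k)}$ resources in the statistical query (SQ) model. Anderson, Bafna, Buhai, Kothari and Steurer~\cite{ABBKS} asked what happens when the weights are at least $1/\poly(k)$, or when all means are zero. They pointed out that these settings capture subspace clustering and mixtures of linear regressions, and that the pancakes give no barrier for them. For separated zero-mean mixtures they gave an algorithm running in time $\poly(n)f(1/w_{\min})$, with $f$ a four-fold exponential.

One could hope to make $f$ polynomial. A zero-mean mixture that matches four moments of a Gaussian \emph{is} that Gaussian~\cite{ABBKS}, so the usual route to hardness is closed. Important special cases also have polynomial or quasi-polynomial algorithms~\cite{DK,CQW}.

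In this work we show that for SQ algorithms the dependence on $k$ must be exponential in a power of $k$. This holds when the means are zero, the weights are almost equal and the components are mutually singular, all at once.

\paragraph{Why statistical queries?} An SQ algorithm~\cite{Kearns} sees the data through approximate averages of functions of its choice. The model covers the usual moment, spectral and gradient methods, and it admits unconditional lower bounds. For the pancakes, the SQ bound was later supported by reductions from lattice problems~\cite{BRST,GVV}.

\subsection{Our Results}
\begin{model}[Clustering zero-mean Gaussians]
The input distribution is $\cM=\sum_{i\le k}\pi_iN(0,\Sigma_i)$. A \emph{classifier} is a list of Borel functions $\chi_1,\dots,\chi_k\ge0$ with sum $1$, giving the probabilities of the $k$ labels. Its \emph{accuracy} is the maximum of $\sum_i\pi_i\E_{N(0,\Sigma_i)}\chi_{\sigma(i)}$ over permutations $\sigma$.
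\end{model}

\begin{definition}[Statistical queries]
A \emph{query} is a Borel function $F$ with values in $[-1,1]$. An oracle of tolerance $t$ may answer it with any number within $t$ of $\E_{\cM}F$. Algorithms may be adaptive and randomized.
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all large $k$ and all $n\ge k$. Suppose an algorithm makes at most $2^{k^c}$ queries of tolerance $2^{-k^c}$ and outputs a classifier. Then there is a mixture of $k$ zero-mean Gaussians in $\R^n$, and an oracle for it, such that
\begin{enumerate}
\item the supports of the components are $k$ distinct hyperplanes,
\item every weight is $(1\pm o(1))/k$, and
\item with probability $1-o(1)$, the classifier has accuracy at most $k^{-0.99}$.
\end{enumerate}
\end{theorem}

On these mixtures the best classifier has accuracy $1$, and a random guess has accuracy $1/k$. The hardness does not depend on exact degeneracy.

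\begin{corollary}\label{cor:noise}
For every $\zeta>0$, which may depend on $k$, Theorem~\ref{thm:main} remains true with item~1 replaced by: the covariances are positive definite, and every two components have total variation distance at least $1-\zeta$.
\end{corollary}

\begin{corollary}\label{cor:mlr}
Theorem~\ref{thm:main} holds for noiseless mixtures of linear regressions, in which component $i$ outputs $(x,\langle \ell_i,x\rangle)$ with $x\sim N(0,\Gamma_i)$, the $\Gamma_i$ are positive definite, and the $\ell_i$ are distinct.
\end{corollary}

\paragraph{Discussion and Comparison with Prior Work.}
To our knowledge, no super-polynomial lower bound has been published for clustering separated zero-mean mixtures. For equal weights and non-zero means, Diakonikolas, Kane, Karmalkar, Lee and Pittas~\cite{DKKLP} proved an SQ bound of $n^{\Omega(\log k)}$. In view of~\cite{ABBKS}, the difficulty in the zero-mean case has to lie in the dependence on $k$ alone. Corollary~\ref{cor:mlr} contrasts with the recent algorithm of Cao, Qi and Wang~\cite{CQW}, which recovers all the $\ell_i$ in polynomial time when every $\Gamma_i$ is the identity.

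The result has three limits. The constant $c$ is very small, and we do not match the $f$ of~\cite{ABBKS}. The non-zero eigenvalues of our covariances span an exponentially large range, so we say nothing about well-conditioned components. Finally, the bound is for SQ algorithms, which do not include exact linear algebra on individual samples.

\subsection{Related Work}
\paragraph{Algorithms.} General mixtures can be learned and clustered in polynomial time for fixed $k$~\cite{MV,BDHKKK}. For mixtures of regressions, Li and Liang~\cite{LL} allow different well-conditioned $\Gamma_i$ at a cost exponential in $k$. For isotropic regressions and hyperplanes, Chen, Li and Song~\cite{CLS} reached sub-exponential time, and Diakonikolas and Kane~\cite{DK} reached quasi-polynomial time.

\paragraph{Lower bound techniques.} Hiding a random direction, and repairing moments with a small correction to a density, go back to~\cite{DKS}. A continuum of regression slopes is discretized in~\cite[Section 8.11]{DK} to prove a sample lower bound. Our passage to balanced weights is in the spirit of Kane's designs~\cite{Kane}, which serve the same purpose in~\cite{DKKLP}. Lemma~\ref{lem:fourier} is a quantitative form of the smoothing property of the Radon transform~\cite{Falconer,OS}.

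\section{Technical Overview}
We first build a \emph{continuous} mixture of Gaussians on hyperplanes which, to any fixed query, looks independent of some hidden random bases. We then sample $k$ of its components.

\subsection{Hiding a Hyperplane}
Let $\xi$ be a standard Gaussian and let $(b_0,b_1,b_2)$ be an independent random vector. Given $b$, the variables $g=b_0\xi$ and $y=b_2\xi$ satisfy a linear equation. Yet for a suitable Dirichlet law on $b$ they are independent. If $g$ is the coordinate of a vector $x\in\R^d$ along a hidden direction $v$, then each component of $(x,y)$ lies on a hyperplane, and the mixture shows no relation between $x$ and $y$.

The price is that $g$ has density proportional to $|g|^{-\beta}e^{-g^2/2}$ for a small $\beta>0$, so its fourth moment would reveal $v$. To cancel this we add sheared Gaussians $Z+t\langle v,Z\rangle e_u$, where $e_u$ is a coordinate vector. With a power-law weight on $t$, their total is quadratic in $v$, apart from terms that arise at $t=0$. Quadratic terms stop depending on $v$ when we sum over an orthonormal basis. After averaging over the length of $x$, the remaining terms have the sign needed for cancellation. The resulting law is far from Gaussian, which is how we avoid the fourth-moment obstruction.

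\subsection{Balancing the Weights}
The variable $b_2$ takes tiny values with tiny probability. A sample of $k$ components misses these values, and a query that looks at tiny $y$ detects the loss. Adding more components at the smallest scale only moves the problem to a smaller one.

We remove the smallest scale by arranging the scales in a cycle. There are $N$ copies of $y$, which take turns. While the active copy shrinks at rate $1$, the others grow at rate about $1/N$, and each is back at full size when its next turn comes. Consider a rare component whose active copy is too small by a factor $e^{h}$. It agrees with a typical component $h$ steps later, except that about $N$ coordinates are rescaled by $e^{h/N}$. This is a change of about $h/\sqrt N$ in Frobenius norm, and Frobenius norm controls the distance between Gaussians with no dependence on the dimension. So for large $N$, the value of a query on a rare component can be extrapolated from its values on typical ones. The length of $x$ is treated in the same way.

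The outcome is that a query's largest value on a component is at most $\poly(d)$ times its average absolute value, up to a negligible error. This inequality gives both the balanced weights and the bound on accuracy.

\section{Preliminaries}
Throughout, $d$ is a large integer, $\poly$ means $d^{O(1)}$, and $\negl$ means $e^{-\Omega(d)}$. The letters $Z,Z'$ denote standard Gaussian vectors, drawn afresh for each object we define. We write $\E_\Sigma$ and $\gamma_\Sigma$ for the expectation and density of $N(0,\Sigma)$, and $\Pi_v=I-vv^\top$. The first three facts are standard.

\begin{fact}[Frobenius-close Gaussians]\label{fact:frob}
Let $\Sigma\succ0$, let $\Sigma'$ be complex symmetric, and put $E=\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$. Call $\|E\|_F$ the \emph{distance} of $\Sigma'$ from $\Sigma$. If it is at most $1/10$, then
\[
\int|\gamma_{\Sigma'}|^2/\gamma_\Sigma=\det(I-E\bar E)^{-1/2}\le1+\|E\|_F^2 .
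\]
Hence for bounded $G$, the value $\E_{\Sigma'}G$ is analytic in $\Sigma'$ and is within $\|E\|_F\sup|G|$ of $\E_\Sigma G$. For real $\Sigma'$, every event satisfies $\Pr_{\Sigma'}\le2(\Pr_\Sigma)^{1/2}$.
\end{fact}

\begin{fact}[Polynomials]\label{fact:poly}
\begin{enumerate}
\item[(a)] A function of $O(1)$ variables that is analytic and bounded by $M$ on a polydisc is within $Me^{-\Omega(Q)}$ of its degree-$Q$ Taylor polynomial on the polydisc of half the radius. A function analytic and bounded by $M$ within distance $t$ of $[0,1]$ is within $O(M/t)e^{-\Omega(tQ)}$ of a degree-$Q$ polynomial on $[0,1]$.
\item[(b)] If $\deg q\le Q$ and $|q|\le1$ on $[0,1]$, then $|q'|\le2Q^2$ on $[0,1]$, and $|q|\le10$ on $[-Q^{-2},1+Q^{-2}]$.
\item[(c)] On a convex body in $\R^m$, a polynomial of degree $Q$ has at least half its maximum modulus on a $(2Q)^{-2m}$ fraction of the volume. (Shrink the body toward a maximizer and use (b).)
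\end{enumerate}
\end{fact}

\begin{fact}[Beta--gamma identity]\label{fact:dir}
Let $(b_0^2,b_1^2,b_2^2,1-\|b\|^2)$ be Dirichlet with parameters $(\frac{1-\beta}2,\frac\beta6,\frac\beta6,\frac\beta6)$, and give the $b_i$ independent random signs. Let $\xi\sim N(0,1)$ be independent of $b$. Since the parameters sum to $\frac12$, the variables $b_0\xi,b_1\xi,b_2\xi$ are independent, and $b_0\xi$ has density $p_\beta(g)\propto|g|^{-\beta}e^{-g^2/2}$. The density of $b$ is $\Omega(\beta^3)$ on the unit ball, and $\Pr(|b_2|\le t)=O(t^{\beta/3})$.
\end{fact}

The next two lemmas are proved in Section~\ref{sec:analytic}.

\begin{lemma}[Smoothing by a random hyperplane]\label{lem:fourier}
There is $\omega=\poly$ such that every query $F$ on $\R^d$ has a companion $F^\sharp$, with $|F^\sharp|\le e^{d^2}$, satisfying the following. With probability at least $1-e^{-4d}$ over a uniform unit vector $v$, every random vector $X=Y+\frac1{10}\Pi_vZ$ with $Y$ independent of $Z$ obeys
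\[
|\E F(X)-\E F^\sharp(X+Z'/\omega)|\le e^{-d}+\Pr(\|X\|>d^3).
\]
\end{lemma}

\begin{lemma}[Rescaling and merging]\label{lem:merge}
Let $F$ be a query and $z_1,z_2$ fixed vectors. Let a random vector $Y$ and $\xi,\xi'\sim N(0,1)$ be independent. Put $\psi(a,a')=\E F(Y+\xi(az_1+a'z_2))$.
\begin{enumerate}
\item[(a)] If $1\le\lambda\le1+O(d^{-4})$, then $|\psi(\lambda,0)|\le10\sup_{a\in[1/2,1]}|\psi(a,0)|+\negl$.
\item[(b)] $|\E F(Y+\xi z_1+\xi'z_2)|\le\poly\cdot\sup|\psi(a,a')|+\negl$, where the supremum is over $a^2+a'^2\le1$ with $|a|,|a'|\ge e^{-3d}$.
\end{enumerate}
\end{lemma}

\section{The Hard Mixtures}
In this section we prove Theorem~\ref{thm:main}, assuming two lemmas whose proofs occupy Sections~\ref{sec:key} and~\ref{sec:hide}.

The \emph{arcs} of a unit vector $v\in\R^d$ are the $d+1$ parametrized curves
\[
\{av:0\le a\le1\}\qquad\text{and}\qquad\{v\cos\alpha+\sqrt{2d}\,e_u\sin\alpha:|\alpha|\le\pi/2\},\quad u\in[d].
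\]

\begin{lemma}[Hiding a basis]\label{lem:hide}
Let $\eta=d^{-C}$ for a large enough constant $C$. There is $\beta=1/\poly\le1/d$ and, for each orthonormal basis $U$ of $\R^d$, a distribution $\kappa_U$ on triples $(v,r,w)$ with $v\in U$, $r\in(0,1]$ and $w$ on an arc of $v$, such that:
\begin{enumerate}
\item[(a)] $\Pr(r\le t)\le t$, and the arc parameter has no atoms. On each arc of each $v$, outside a set of arc parameters of length $O(\eta)$, the pair $(r,w)$ has density at least $1/\poly$.
\item[(b)] Let $X=r(\Pi_vZ+gw)$ with an independent $g\sim p_\beta$. For every query $F$ and a Haar random $U$, the expected distance of $\E[F(X)\mid U]$ from its mean is $\negl$.
\end{enumerate}
\end{lemma}

\begin{definition}[Clock]
Fix integers $L,W$ and an even $N$, and let $\delta=1/(N-1)$. A \emph{clock} has $N$ registers of equal dimension, indexed by $\mathbb Z_N$, and a \emph{gain} $\Lambda$. Its state is $(j,\tau,\rho,s)\in\mathbb Z_N\times\{0,\dots,W\}\times[-1,0]\times[0,1]$. Given an \emph{active content} $A$ and a \emph{passive content} $B$, the registers hold
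\[
\begin{array}{lll}
\text{register }j&\text{(active):}&e^{-\tau}A,\\[2pt]
\text{register }j-1&\text{(passive):}&\exp(-W+\delta\tau+\rho-4Lse^{-\delta\tau})\,(Z+\Lambda e^{-\delta\tau}B),\\[2pt]
\text{register }j-i,\ 2\le i<N&\text{(idle):}&\exp(-W+\delta((i-1)W+\tau)+\rho)\,Z,
\end{array}
\]
with an independent $Z$ in each register.
\end{definition}

All parameters are polynomial in $d$, and their order matters. First come $\omega$ and $Q=d^3$. Section~\ref{sec:regular} then fixes two gains $\Lambda_x,\Lambda_y$ and a number $S$, none of which depends on what follows. We take $\eta\le1/(dSQ^{32})$ and $\beta$ as in Lemma~\ref{lem:hide}, and set
\[
L=\lceil d/\beta\rceil,\qquad N=2\lceil dSQ^2L\rceil^2,\qquad W=2d^2N .
\]

\begin{mdframed}
\begin{construction}\label{con}
The ambient space has dimension $(d+2)N$. It consists of a \emph{main} clock, with registers in $\R^d$ and gain $\Lambda_x$, and two \emph{auxiliary} clocks $p\in\{0,1\}$, with scalar registers and gain $\Lambda_y$.
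\begin{description}
\item[Secret:] Independent Haar random orthonormal bases $V=(V_l)_{l\in\mathbb Z_N}$ of $\R^d$.
\item[Parameter $\theta\sim\mu_V$:] Independently draw a uniform state for each clock, vectors $b^0,b^1$ as in Fact~\ref{fact:dir}, and triples $(v_l,r_l,w_l)\sim\kappa_{V_l}$ for $l\in\{j,j-1\}$. Here $j$ is the active index of the main clock.
\item[Component $N(0,\Sigma_\theta)$:] Draw independent $\xi_0,\xi_1\sim N(0,1)$. Auxiliary clock $p$ has active content $b_2^p\xi_p$ and passive content $b_1^p\xi_p$. The main clock has active content $X_j$ and passive content $X_{j-1}$, where
\[
X_l=r_l\,(\Pi_{v_l}Z+b_0^p\xi_p\,w_l),\qquad p=l\bmod2 .
\]
\end{description}
\end{construction}
\end{mdframed}

Almost surely, a component satisfies exactly one linear equation: the $v_j$-coordinate of the active main register is a multiple of the active register of auxiliary clock $j\bmod 2$. The multiplier is non-zero and has no atoms. So independent draws of $\theta$ almost surely give distinct hyperplanes.

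\subsection{Analysis of Construction~\ref{con}}
Let $\cD_V=\int N(0,\Sigma_\theta)\,d\mu_V(\theta)$, and let $\cD$ be its average over $V$.

\begin{lemma}[The continuous mixture hides $V$]\label{lem:null}
For every query $F$, $\E_V|\E_{\cD_V}F-\E_{\cD}F|\le\negl$.
\end{lemma}
\begin{proof}
Condition on the clock states. By Fact~\ref{fact:dir}, the six variables $b_i^p\xi_p$ are independent. So, given $V$, the contents $X_j$ and $X_{j-1}$ are samples as in Lemma~\ref{lem:hide}(b), independent of each other and of everything else. Apply that lemma to $X_j$, with $V_{j-1}$ fixed and the other variables integrated out. Then apply it to $X_{j-1}$.
\end{proof}

We call $r_j$, $|b_2^0|$ and $|b_2^1|$ the \emph{sizes} of the active contents. Let $\Theta$ be the set of parameters, with all ranges taken closed, whose three sizes are at least $e^{-L}$. Then $\mu_V(\Theta)\ge1-\negl$. For a query $F$, write $f(\theta)=\E_{\Sigma_\theta}F$. The next lemma is the main step.

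\begin{lemma}[Averages control every component]\label{lem:key}
There are $K=\poly\ge d$ and, for each $V$, a convex symmetric set $\cR_V$ of queries that contains the constant queries, such that:
\begin{enumerate}
\item[(a)] Each fixed query lies in $\cR_V$ with probability $1-\negl$ over $V$.
\item[(b)] For $F\in\cR_V$, we have $\sup_\Theta|f|\le K\int|f|\,d\mu_V+\negl$.
\item[(c)] The set $\{f:F\in\cR_V\}$ has a subset of size at most $e^K$ that approximates all its members within $\negl$, uniformly on $\Theta$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Balanced discretization]\label{lem:finite}
Fix $V$, let $K^6\le k\le\poly$, and draw $\theta_1,\dots,\theta_k$ independently from $\mu_V$ conditioned on $\Theta$. With probability $1-o(1)$ there are weights $\pi_i=(1\pm O(1/d))/k$ such that $\cM_V=\sum_i\pi_iN(0,\Sigma_{\theta_i})$ satisfies $|\E_{\cM_V}F-\E_{\cD_V}F|\le\negl$ for all $F\in\cR_V$.
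\end{lemma}
\begin{proof}
Put $\bar f=f-\int f\,d\mu_V$. Since $(F-\int f\,d\mu_V)/2\in\cR_V$, part (b) of Lemma~\ref{lem:key} applies to $\bar f$. By Hoeffding's inequality, the sample means of $\bar f$ and $|\bar f|$ are within $\frac1d\int|\bar f|\,d\mu_V+\negl$ of their integrals, except with probability $4\exp(-k/(2d^2K^2))$. By part (c) and a union bound, this holds for all $F\in\cR_V$ at once with probability $1-o(1)$. In that case
\[
\min_{z\in[1-\frac2d,\,1+\frac2d]^k}\ \frac1k\sum_iz_i\bar f(\theta_i)=\frac1k\sum_i\bar f(\theta_i)-\frac2{dk}\sum_i|\bar f(\theta_i)|\le\negl
\]
for every $F\in\cR_V$. As $\cR_V$ is convex, the minimax theorem gives a single $z$ that works for all $F$. Symmetry gives the matching lower bound. Take $\pi$ proportional to $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lfloor k^{2c}\rfloor$, with $c$ so small that $3K\le k^{0.01}$ and $(d+2)N\le k$. We may assume $n=(d+2)N$. For larger $n$, append independent standard Gaussian coordinates, and average the queries and the classifier over them.

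Run the algorithm, answering each query $F$ with $\E_{\cD}F$. Its queries and its output $\chi_1,\dots,\chi_k$ are then independent of $V$. Note that $2^{k^c}=e^{o(d)}$. By Lemma~\ref{lem:null}, Lemma~\ref{lem:key}(a) and a union bound, the following holds with probability $1-\negl$: all queries and all $\chi_l$ lie in $\cR_V$, and each answer is within $\negl$ of $\E_{\cD_V}F$. Fix a $V$ for which this event has probability $1-\negl$ over the algorithm's coins, and take $\cM_V$ from Lemma~\ref{lem:finite}. Items 1 and 2 hold.

Our oracle answers $\E_{\cD}F$ whenever that is within tolerance of $\E_{\cM_V}F$, and answers exactly otherwise. On the event above, the run is the one just described. By Lemma~\ref{lem:key}(b), for every permutation $\sigma$,
\[
\sum_i\pi_i\E_{\Sigma_{\theta_i}}\chi_{\sigma(i)}\le\frac2k\sum_l\big(K\,\E_{\cD_V}\chi_l+\negl\big)\le\frac{3K}k\le k^{-0.99}.\qedhere
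\]
\end{proof}

\begin{proof}[Proofs of the corollaries]
For Corollary~\ref{cor:noise}, add $N(0,tI)$ to every component. This amounts to smoothing the queries and the classifier, so the proof above applies. As $t\to0$, the distances between the components drawn in Lemma~\ref{lem:finite} tend to $1$ almost surely. So for small enough $t$, at least half of all $V$ admit a choice of $\cM_V$ with the required separation. Choose $V$ among these.

For Corollary~\ref{cor:mlr}, consider the vector that is $0$ on the main clock and $1$ on every auxiliary register. None of our hyperplanes contains it. Rotate it onto the last axis. Each hyperplane becomes the graph of a linear function.
\end{proof}

\section{Averages Control Every Component: Proof of Lemma~\ref{lem:key}}\label{sec:key}

\subsection{Regular Queries}\label{sec:regular}
We need a slightly larger parameter set $\Theta^+$. It allows $\rho\in[-2,1]$, $s\in[0,2]$, $\|b^p\|\le2$ and $r_l\in[0,2]$, with all three sizes at least $e^{-3L}$. It also allows one active content $A$, of size $m$, to be replaced by $A+\varepsilon mZ$ with $\varepsilon\in[0,1]$.

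For $\theta\in\Theta^+$, let $R$ be the integer power of $e$ with $R/e<e^{-\tau}r_j\le R$, where $\tau$ belongs to the main clock. Let $D_\theta$ be $(R/\omega)^2I$ on the active main register and zero elsewhere.

\begin{definition}
A query $F$ belongs to $\cR_V$ if for every $\theta\in\Theta^+$ there is a function $G$ with $|G|\le e^{d^2}$ such that
\begin{equation}\label{eq:reg}
|f(\theta')-\E_{\Sigma_{\theta'}+D_\theta}G|\le e^{-d/2}
\end{equation}
for all $\theta'\in\Theta^+$ that have the same $j$ and $v_j$ as $\theta$ and for which $\Sigma_{\theta'}+D_\theta$ is within distance $1/10$ of $\Sigma_\theta+D_\theta$.
\end{definition}

This set is convex and symmetric, and it contains the constant queries.

A parameter consists of discrete data, which take $\poly$ values, and $O(1)$ real numbers. We measure the latter in the \emph{local coordinates}
\[
\sqrt N\rho,\quad Ls,\quad b_0^p,\quad b_1^p,\quad\log|b_2^p|,\quad\log r_j,\quad r_{j-1},\quad\text{the arc parameters},\quad\varepsilon^2 .
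\]
A size that is at least $d^{-3}$ may be used in place of its logarithm.

\begin{lemma}[Local polynomials]\label{lem:local}
There is $S=(d\Lambda_x\Lambda_y)^{O(1)}$ such that, for every $\theta\in\Theta^+$, changing the local coordinates by complex amounts at most $2/S$ moves $\Sigma_\theta+D_\theta$ by distance at most $1/10$, with $D_\theta$ held fixed. Consequently, for $F\in\cR_V$, the function $f$ is within $\negl$ of a polynomial of degree $Q$ on the box of radius $1/S$ around $\theta$ in $\Theta^+$.

If only $\varepsilon^2$ varies, $S$ can be replaced by $S_x=d^{O(1)}$ when the extra noise is in the main clock. It can be replaced by $S_y=(d\Lambda_x)^{O(1)}$ when the noise is in an auxiliary clock whose passive content is zero.
\end{lemma}
\begin{proof}
Divide each passive or idle register by its exponential prefactor, and each active register by $e^{-\tau}$ times the size of its content. Under $\Sigma_\theta+D_\theta$, the idle registers are now standard and independent of the rest. The two active auxiliary registers are $\pm\xi_0$ and $\pm\xi_1$, possibly with extra noise. Each remaining register is a multiple of some $\xi_p$ plus independent noise of covariance at least $\omega^{-2}I$. So the covariance and its inverse have norm $(d\Lambda_x\Lambda_y)^{O(1)}$.

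Changing $\rho$ by $t$ multiplies at most $Nd$ coordinates by $e^t$. Changing $s$ by $t$ multiplies at most $d$ coordinates by $e^{O(Lt)}$. The other local coordinates affect only the $2d+4$ non-idle coordinates, with derivatives $(d\Lambda_x\Lambda_y)^{O(1)}$. This proves the first claim. The second follows from \eqref{eq:reg} and Facts~\ref{fact:frob} and~\ref{fact:poly}(a).

In the main clock, comparison with $D_\theta$ shows that changing $\varepsilon^2$ by $t$ moves the covariance by distance at most $|t|\omega^2\sqrt d$. In auxiliary clock $p$ the change has rank one, and its distance is at most $|t|$ divided by the variance of $\xi_p$ given all other registers. If $b_1^p=0$, the only other register that involves $\xi_p$ is a main one, so this variance is at least $(d\Lambda_x)^{-O(1)}$.
\end{proof}

We take $S_x,S_y\ge100$ and fix, in this order, $\Lambda_x=d^2Q\sqrt{2S_x}$, then $\Lambda_y=d^2Q\sqrt{2S_y}$, then $S$.

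\begin{proof}[Proof of Lemma~\ref{lem:key}(a)]
Fix $j$, the position of $v=v_j$ in $V_j$, and $R$. There are $\poly$ such choices. Write a point as $(x,y)$, where $x$ is main register $j$. For each $y$, apply Lemma~\ref{lem:fourier} to $F_y(x)=F(Rx,y)$. Call $y$ \emph{bad} if the conclusion fails for $v$. Put $G(x,y)=F_y^\sharp(x/R)$ for good $y$, and $G=0$ for bad $y$.

Let $\theta'$ be as in \eqref{eq:reg}. Its value of $e^{-\tau}r_j$ lies in $[R/10,2R]$. Hence $x/R$, conditioned on $y$, has the form required in Lemma~\ref{lem:fourier}. Also $\E\|x/R\|^2=O(d)$. So the error in \eqref{eq:reg} is at most $2e^{-d}+\Pr_{\theta'}(y\text{ is bad})$.

The possible covariances of $y$ do not depend on $V_j$. Passing to a marginal does not increase distance, so by Lemma~\ref{lem:local} they have a $1/10$-net of size $\poly$. Under each net point, the probability of a bad $y$ has expectation at most $e^{-4d}$ over $V_j$. With probability $1-\negl$, all these probabilities are at most $e^{-3d}$. Two applications of Fact~\ref{fact:frob} then give $\Pr_{\theta'}(y\text{ is bad})\le3e^{-3d/4}$.
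\end{proof}

\subsection{From Rare Components to Typical Ones}
Let $\Theta_0\subseteq\Theta$ consist of the parameters with $r_j\ge1/e$ and $|b_2^0|,|b_2^1|\ge d^{-3}$.

\begin{lemma}\label{lem:control}
For $F\in\cR_V$, we have $\sup_\Theta|f|\le\poly\cdot\sup_{\Theta_0}|f|+\negl$.
\end{lemma}
\begin{proof}
Say that a Gaussian can be \emph{replaced} by a set of Gaussians if the value of $|\E F|$ on it is at most $\poly$ times the supremum on the set, plus $\negl$. We reach $\Theta_0$ from any $\theta\in\Theta$ in $O(1)$ replacements. There are two operations on a clock. In describing them, $(j,\tau,\rho,s)$ is the state of that clock and $m$ is the size of its active content.

\medskip\noindent\emph{Advance.} Suppose $m\ge e^{-2L}$ is too small for $\Theta_0$. Let $m_*=1$ for the main clock and $m_*=d^{-2}$ for an auxiliary clock. Put $h=\min(W-\tau,\lfloor\log(m_*/m)\rfloor)\le2L$. The substitution
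\[
(\tau,\ \rho,\ s,\ A,\ B)\ \longmapsto\ (\tau+h,\ \rho-\delta h,\ se^{\delta h},\ e^hA,\ e^{\delta h}B)
\]
leaves every register unchanged.

The new $\rho$ and $s$, and $r_{j-1}$ for the main clock, may lie outside their ranges by $O(L/N)$. By the choice of $N$, this is $o(1/(SQ^2))$ in local coordinates. Lemma~\ref{lem:local} and Fact~\ref{fact:poly}(b) let us replace them, one at a time, by values in range. For auxiliary clock $p$, the new $b^p$ has norm at most $1+O(d^{-4})$. Lemma~\ref{lem:merge}(a), applied to $\xi_p$, scales it back into the unit ball and shrinks it by a factor of at most $3$. Afterwards, either $m$ is large enough for $\Theta_0$, or $\tau=W$.

\medskip\noindent\emph{Handover.} Suppose $\tau=W$ and $e^{-3L}\le m\le1$. We move to a state $(j+1,0,\rho,s')$ in three steps.

First, set $B=0$ and $s=0$. This moves $\Sigma_\theta+D_\theta$ by distance at most $\poly\cdot e^{-\delta W}\le\poly\cdot e^{-2d^2}$. By \eqref{eq:reg} and Fact~\ref{fact:frob}, $f$ changes by $\negl$.

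Second, let $S_*$ be $S_x$ or $S_y$, as appropriate. By Lemma~\ref{lem:local} and Fact~\ref{fact:poly}(b), we may replace $A$ by $A+\varepsilon mZ$ with $\varepsilon^2\in[1/(2S_*Q^2),1/S_*]$. Register $j$ now equals
\[
e^{-W}\varepsilon m\,(Z+\Lambda B'),\qquad B'=A/(\Lambda\varepsilon m).
\]
Here $B'$ is $A$ rescaled to size $1/(\Lambda\varepsilon)\le d^{-2}$. This is the passive register of the state $(j+1,0,\rho,s')$, where
\[
s'=\frac{\rho-\log(\varepsilon m)}{4L}\in[0,1].
\]
Registers $j-1,\dots,j-(N-2)$ are exactly the idle registers of that state. Since $\delta(N-1)=1$, the remaining register $j+1$ holds $e^\rho Z$.

Third, we make register $j+1$ active with Lemma~\ref{lem:merge}(b).
\begin{itemize}
\item In auxiliary clock $p$, merge $\xi_p$ with the Gaussian in register $j+1$. The new vector is
\[
b^p=\big(ab_0^p,\ \pm a/(\Lambda\varepsilon),\ a'e^\rho\big).
\]
Its norm is at most $1+d^{-4}$, and we scale it into the unit ball as before. The new size is at least $e^{-4d}$.
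\item In the main clock, pick any $v\in V_{j+1}$ and write $Z=\Pi_vZ+\xi'v$. Let $p=(j+1)\bmod2$. After the first step, $\xi_p$ appears only in auxiliary clock $p$. Merge it with $\xi'$. The new triple is $(v,e^\rho,v)$, and the new vector is $b^p=(a',ab_1^p,ab_2^p)$, which lies in the unit ball. The new size is $e^\rho\ge1/e$, and $|b_2^p|$ has shrunk by a factor of at most $e^{3d}$.
\end{itemize}

To finish, advance the main clock if necessary, and hand over if its size is still too small. Now its size is at least $1/e$, and both auxiliary sizes are at least $e^{-2L}$. For each auxiliary clock in turn, advance, hand over and advance again, stopping as soon as its size is at least $d^{-3}$. The last advance starts at $\tau=0$ and needs only $h\le4d<W$, so it succeeds. Operations on an auxiliary clock do not change the other two sizes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}(b) and (c)]
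Let $\theta\in\Theta_0$. Take the box of radius $1/S$ around it, using sizes rather than their logarithms, and intersect it with $\Theta$. This is a convex body in $\R^{16}$ of volume at least $1/\poly$. On it, $f$ is within $\negl$ of a polynomial of degree $Q$. By Fact~\ref{fact:poly}(c), we have $|f|\ge|f(\theta)|/2-\negl$ on a $(2Q)^{-32}$ fraction of the body.

The exceptional arc parameters of Lemma~\ref{lem:hide}(a) occupy only a fraction $O(\eta S)=o(Q^{-32})$. Elsewhere, $\mu_V$ has density at least $1/\poly$. So $|f(\theta)|\le\poly\cdot\int|f|\,d\mu_V+\negl$, and Lemma~\ref{lem:control} gives (b).

For (c), cover $\Theta_0$ by $\poly$ such bodies. On each, $f$ is close to a bounded element of a space of dimension $\poly$. This gives a net of size $e^{\poly}$ for the uniform norm on $\Theta_0$. By Lemma~\ref{lem:control}, applied to $(F-F')/2\in\cR_V$, it is also a net on $\Theta$.
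\end{proof}

\section{Hiding a Basis: Proof of Lemma~\ref{lem:hide}}\label{sec:hide}
Fix a unit vector $v$ and a single standard Gaussian $Z\in\R^d$, and put $z=\langle v,Z\rangle$. For a query $F$ on $\R^d$, define
\begin{align*}
G_u(t)&=\E\big[|z|^{-\beta}(1+tv_u)^2e^{-t^2z^2/4d}F(Z+tze_u)\big],\\
T(\lambda)&=\E\big[|z|^{-\beta}e^{-\lambda z^2}F(Z)\big],\qquad J=\E\big[|z|^{2-\beta}F(Z)\big]=-T'(0).
\end{align*}
Let $\varphi(w)=\E F(\Pi_vZ+gw)$ with $g\sim p_\beta$. Rescaling $z$ shows that $G_u(t)$ and $T(\lambda)$ are non-negative multiples of $\varphi(w)$ for points $w$ on the arcs, with $t=\sqrt{2d}\tan\alpha$ and $a=(1+2\lambda)^{-1/2}$.

Both functions are analytic and $O(1)$ on a disc of absolute radius $2c_0$ around $0$. For $T$ this is immediate. For $G_u$, write $x=Z+tze_u$ and $z=\langle v,x\rangle/(1+tv_u)$, and use Fact~\ref{fact:frob} with Cauchy--Schwarz.

We write $\Phi\equiv\Phi'$ if the sum of $\Phi-\Phi'$ over the vectors $v$ of an orthonormal basis does not depend on the basis. Every expression below is the integral of $F$ against a finite signed measure. So it suffices to check identities for smooth, compactly supported $F$.

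\subsection{An Exact Cancellation}
We claim that
\begin{align}
\sum_u\int_\R\Big(G_u(t)-G_u(0)-tG_u'(0)-\tfrac{t^2}2G_u''(0)\Big)|t|^{-3-\beta}dt&\equiv0,\label{eq:1}\\
\int_0^\infty\big(T(\lambda)-T(0)-\lambda T'(0)\big)\lambda^{-2-\beta/2}d\lambda&\equiv0,\label{eq:2}\\
\int_0^\infty\big(T(\lambda)-T(0)\big)\lambda^{-1-\beta/2}d\lambda&\equiv0.\label{eq:3}
\end{align}
Put $\tilde F(x)=\langle v,x\rangle^2F(x)$ and $H_u(h)=e^{-h^2/4d}\tilde F(Z+he_u)$. Then $G_u(t)=\E[|z|^{-2-\beta}H_u(tz)]$. The substitution $h=tz$ cancels the factor $|z|^{-2-\beta}$ in \eqref{eq:1}. What remains is a linear functional, not depending on $v$, applied to $\tilde F$. Over a basis, $\tilde F$ sums to $\|x\|^2F(x)$, which proves \eqref{eq:1}. Rescaling $\lambda$ by $z^2$ shows that \eqref{eq:2} and \eqref{eq:3} are constant multiples of $\E\tilde F(Z)$ and $\E F(Z)$.

Let a subscript $r$ mean that $F(x)$ is replaced by $F(rx)$. With $\Delta$ the Laplacian, integration by parts gives
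\begin{align}
\sum_uG_u''(0)&=\E\big[|z|^{-\beta}(\Delta-\tfrac12)\tilde F(Z)\big]\notag\\
&=\beta(1+\beta)T(0)+(2\beta-\tfrac12)J+\E\big[|z|^{2-\beta}(\|Z\|^2-d)F(Z)\big]\notag\\
&=\beta(1+\beta)T(0)+(\tfrac32+\beta)J+r\partial_rJ_r\big|_{r=1}.\label{eq:second}
\end{align}

Let $\mathcal E$ be the part of \eqref{eq:1} over $|t|\le\eta$, and let $\mathcal E'$ be the part of \eqref{eq:2} over $\lambda\le\eta^2$. Integrating the Taylor terms over the remaining ranges, we obtain
\begin{align*}
\mathcal A&:=\sum_u\int_{|t|>\eta}G_u(t)|t|^{-3-\beta}dt+\mathcal E\ \equiv\ \frac{\eta^{-\beta}}\beta\sum_uG_u''(0)+\frac{2d\,\eta^{-2-\beta}}{2+\beta}T(0),\\
\mathcal B&:=\int_{\eta^2}^\infty T(\lambda)\lambda^{-2-\beta/2}d\lambda+\mathcal E'\ \equiv\ -\frac{2\eta^{-\beta}}\beta J+\frac{2\eta^{-2-\beta}}{2+\beta}T(0).
\end{align*}
Now use \eqref{eq:second} and $\int_0^1r\partial_rJ_r\,dr=J_1-\int_0^1J_r\,dr$. All terms in $J$ cancel in the following combination:
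\begin{equation}\label{eq:cancel}
\int_0^1\Big(\mathcal A_r+\frac{1+2\beta}4\mathcal B_r-C_1T_r(0)\Big)dr+\Big(\frac12\mathcal B_1-C_2T_1(0)\Big)\equiv0 .
\end{equation}
The coefficients satisfy $C_1,C_2=O(d\eta^{-3})$. In particular, they stay bounded as $\beta\to0$.

\subsection{Making the Weights Positive}
The main integrals in $\mathcal A$ and $\mathcal B$ are integrals of $\varphi$ against non-negative densities on the arcs. In $\mathcal A$, the density in $\alpha$ is $\Theta(1/d)\langle v,w\rangle^2|\sin\alpha|^{-3-\beta}$ wherever $|t|>\eta$. In $\mathcal B$, the density in $a$ is $\Omega(a^2)$ for $a\le1-\eta$. Both are at least $1/\poly$ outside a set of length $O(\eta)$. We absorb the other terms of \eqref{eq:cancel} while changing these densities by at most half.

\paragraph{The terms $\mathcal E$ and $\mathcal E'$.} On $[-c_0,c_0]$, the function $G_u$ and its first three derivatives are within $\negl$ of those of its Taylor polynomial $q$ of degree $d$. By Fact~\ref{fact:poly}(b,c), the contribution of any such $q$ to $\mathcal E$ is at most
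\[
O(\sqrt\eta)\sup_{[-\eta,\eta]}|q'''|\le\sqrt\eta\,d^{O(1)}\int_\eta^{c_0}|q|,
\]
with an absolute exponent. By the Hahn--Banach theorem, this functional on polynomials is integration against a function on $[\eta,c_0]$ bounded by $\sqrt\eta\,d^{O(1)}\le1/10$. The weight $t^{-3-\beta}$ is at least $1$ there. The same argument applies to $\mathcal E'$, with $T$ on $[\eta^2,c_0]$.

\paragraph{The terms $T(0)$.} By \eqref{eq:3},
\[
T(0)\equiv\frac\beta2\int_1^\infty T(\lambda)\lambda^{-1-\beta/2}d\lambda+\frac\beta2\int_0^1\big(T(\lambda)-T(0)\big)\lambda^{-1-\beta/2}d\lambda .
\]
Dropping the range $\lambda<e^{-d}$ costs $\negl$. What remains is $\int\varphi(av)\,d\nu(a)$ for a signed measure $\nu$ on $[0,1]$ of total variation $O(\beta d)$.

By Lemma~\ref{lem:fourier}, except with probability $e^{-4d}$ over $v$, the function $\varphi(av)$ is uniformly within $\negl$ of $\E F^\sharp(\Pi_vZ+agv+Z'/\omega)$. The latter is analytic in $a$ for $|\operatorname{Im}a|\le1/(2\omega)$, with modulus at most $e^{d^2}\E e^{g^2/8}\le2e^{d^2}$. By Fact~\ref{fact:poly}(a), $\varphi(av)$ is within $\negl$ of a polynomial of degree $O(\omega d^2)$.

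For polynomials $q$ of this degree and small $\eta$, Fact~\ref{fact:poly}(c) gives $\sup_{[0,1]}|q|\le\poly\cdot\int_\eta^{1-\eta}|q|$. By Hahn--Banach again, $\nu$ acts on them as a density on $[\eta,1-\eta]$ bounded by $\beta\cdot\poly$. Choose $\beta=1/\poly$ so small that this bound, multiplied by $C_1+C_2$, is $o(\eta^2)$. The density in $\mathcal B$ then absorbs the correction, both for $r<1$ and in the atom at $r=1$.

\medskip
Make these replacements in \eqref{eq:cancel}, and sum over $v\in U$. We obtain a positive measure on triples $(v,r,w)$, which does not depend on $F$. Its marginal on $r$ is uniform plus an atom at $1$. For every query $F$, the integral of $\varphi_r(w)$ against it differs from a number independent of $U$ by $\negl$, in expectation over $U$. For $F=1$ the error is $\negl$ for every $U$. So the total mass, which lies between $1/\poly$ and $\poly$, is constant up to $\negl$. Normalizing gives $\kappa_U$.\qed

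\section{Proofs of the Analytic Lemmas}\label{sec:analytic}
We use one classical result to handle queries that are not continuous.

\begin{fact}[\cite{Falconer,OS}]\label{fact:null}
Let $d\ge3$, and let a Borel subset of $\R^d$ have Lebesgue measure zero. For almost every $v$, every affine hyperplane orthogonal to $v$ meets it in a set of $(d-1)$-dimensional measure zero.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
At a cost of $\Pr(\|X\|>d^3)$, assume that $F$ vanishes outside the ball of radius $d^3$. Then $\|\hat F\|_2\le d^{O(d)}$. Let $F^\sharp$ have Fourier transform $\hat F(\zeta)e^{\|\zeta\|^2/2\omega^2}$ for $\|\zeta\|\le\omega$, and zero elsewhere. By Cauchy--Schwarz, $|F^\sharp|\le(d\omega)^{O(d)}\le e^{d^2}$.

For almost every $v$ and every admissible $X$,
\[
|\E F(X)-\E F^\sharp(X+Z'/\omega)|\le\int_{\|\zeta\|>\omega}|\hat F(\zeta)|\,e^{-\|\Pi_v\zeta\|^2/200}\,d\zeta .
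\]
For mollifications of $F$ this follows from Fourier inversion. The mollifications converge to $F$ outside a null set, and $X$ avoids that set by Fact~\ref{fact:null}, so the bound passes to the limit.

The angle $\phi$ between $v$ and $\zeta$ has density $O(\sqrt d)\sin^{d-2}\phi$. Therefore $\E_ve^{-\|\Pi_v\zeta\|^2/200}\le d^{O(d)}\|\zeta\|^{1-d}$. By Cauchy--Schwarz, the expectation of the integral is at most
\[
d^{O(d)}\Big(\int_\omega^\infty t^{2-2d}\,t^{d-1}dt\Big)^{1/2}\le d^{O(d)}\omega^{1-d/2}.
\]
This is at most $e^{-5d}$ for a large enough $\omega=\poly$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Put $\psi_\alpha(\lambda)=\psi(\lambda\cos\alpha,\lambda\sin\alpha)$. This is the expectation of a bounded function under $N(0,\lambda^2)$. By Fact~\ref{fact:frob}, it is analytic and $O(1)$ on a disc of radius $\lambda_0/30$ around any $\lambda_0>0$. So near $\lambda_0$, both $\psi_\alpha$ and $\lambda_0\psi_\alpha'$ are approximated within $\negl$ by a Taylor polynomial of degree $d$ and its scaled derivative. Fact~\ref{fact:poly}(b) now gives (a). It also gives
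\begin{equation}\label{eq:deriv}
|\lambda\psi_\alpha'(\lambda)|\le\poly\cdot\sup_{[\lambda/2,\lambda]}|\psi_\alpha|+\negl .
\end{equation}
By Cauchy's estimate, the left side is also $O(1)$.

For (b), let $\bar\psi$ be the average of $\psi_\alpha$ over a uniform angle $\alpha$, and let $\Psi(\lambda)=\E F(Y+\lambda(\xi z_1+\xi'z_2))$. The vector $\xi(\cos\alpha,\sin\alpha)$ has the same law as $(\xi,\xi')\cos\phi$ for a uniform angle $\phi$. Hence $\bar\psi(\lambda)=\frac2\pi\int_0^{\pi/2}\Psi(\lambda\cos\phi)\,d\phi$. Abel's inversion formula gives
\[
\int_0^\lambda\Psi=\lambda\int_0^{\pi/2}\bar\psi(\lambda\sin\phi)\sin\phi\,d\phi .
\]
Differentiating at $\lambda=1$,
\[
\Psi(1)=\int_0^{\pi/2}\big(\bar\psi(\sin\phi)+\sin\phi\,\bar\psi'(\sin\phi)\big)\sin\phi\,d\phi .
\]
The angles for which $\sin\phi$, $|\cos\alpha|$ or $|\sin\alpha|$ is below $e^{-d}$ contribute $\negl$. Apply \eqref{eq:deriv} to the rest.
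\end{proof}

\end{document}
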